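\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sM}{\mathscr M}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\sB}{\mathscr B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\fg}{\mathfrak g}
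\newcommand{\mS}{\mathsf S}
\newcommand{\mL}{\mathsf L}
\newcommand{\tV}{t\mathrm{Vect}}
\newcommand{\Btt}{\mathrm{Bord}_{\langle2,3\rangle}}
\newcommand{\Riem}{\mathrm{Riem}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fock}{Fock}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Maxwell--Chern--Simons theory and its singular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freed and Teleman conjecture that 3-dimensional Yang--Mills theory with a Chern--Simons term defines a functor on Riemannian bordisms, and that its limit at infinite coupling is projectively topological with a specified anomaly. We prove the four parts of this conjecture for every torus and every nondegenerate level. Metrics need not be products near the boundary, and the operators attached to bordisms converge in norm. The limit is a Reshetikhin--Turaev theory tensored with gravitational Chern--Simons theory, and the central charge is the signature of the level.
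\end{abstract}
\maketitle

A Chern--Simons term gives mass to a 3-dimensional gauge field~\cite{DJT}. At long distances one expects to be left with the theory of Witten~\cite{W}, which becomes topological once it is multiplied by a gravitational Chern--Simons term. Freed--Teleman~\cite[Conjecture~1.8]{FT} formulate this expectation within Segal's axioms. Their conjecture says that the Lagrangian defines field theories $F_{e,\lambda}$ on Riemannian bordisms, that these have a limit $F_\lambda$ as the coupling $e$ tends to infinity, that the limit is projectively topological, and that its anomaly is given by the first Pontrjagin class. Their derivation of $p_1$-structures from gauge theory rests on it. In this paper we prove the conjecture when the gauge group is a torus.

Parts of the abelian picture are well known. Deser--Jackiw~\cite{DJ} identified the local degrees of freedom with the massive self-dual field of~\cite{TPvN}. The factorization into that field and pure Chern--Simons theory appears for partition functions in~\cite{PS} and for canonical quantization in~\cite{BG}. The long distance limit of the Hamiltonian theory is studied in~\cite{GMMS}, and the zero modes on closed manifolds were treated recently by Jiang~\cite{J}. The topological theory is also understood; see~\cite{Tu,St} and the recent papers of Galviz~\cite{Ga1,Ga2}. We know of no earlier construction of the theory at finite coupling on general bordisms, nor of a convergence theorem for its operators. These are our contributions.

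In~\S\ref{sec:1} we define the functional integral and the notion of limit, and we state the theorem. The next three sections concern the self-dual field. In~\S\ref{sec:2} we study its determinant on closed manifolds, and in~\S\ref{sec:3} we prove a gluing law for that determinant. Laws of this type go back to~\cite{BFK}. Here one energy identity supplies the positivity and the decay that we need. In~\S\ref{sec:4} we construct the functor and show that it tends to the trivial theory. We use the Gaussian operators of Segal and Neretin~\cite{S,N}, and we take from Kontsevich--Segal~\cite{KS} the idea of a state space as an inverse limit over collars. (See~\cite{K} for free massive bosons.) For a general germ of a metric there is no evident Hilbert space attached to a surface. We attach one instead to each \emph{bordism}, by a fixed point argument. In~\S\ref{sec:5} we return to the gauge theory.

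\section{Maxwell $+$ Chern--Simons}\label{sec:1}

We use the bordism category $\Btt(\sF_{\Riem,w_1})$ of~\cite[\S1]{FT}. An object $Y$ is a germ of an oriented Riemannian 3-manifold along a closed cooriented surface. A bordism $X\colon Y\to Y'$ is compact, with $\partial X=-Y\sqcup Y'$. A field theory is a symmetric monoidal functor to topological vector spaces under which bordisms act by nuclear maps. Isomorphisms of germs act as well; the theories we construct are visibly natural for them.

We write composition of bordisms from left to right. A \emph{left cap} of $Y$ is a bordism $M\colon\emptyset\to Y$, and a \emph{right cap} is a bordism $N\colon Y\to\emptyset$, so that $MN$ is closed. Every $Y$ has caps of both kinds, and any two left caps agree near $Y$. On complex 1-forms set $\curl=*d$, and let $(f,g)=\int f\wedge*g$ be the \emph{bilinear} $L^2$ pairing. The letter $e$ always denotes the coupling constant.

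\subsection{The functional integral}

Let $G=\fg/\Lambda$ be a torus of rank $r$, and fix an inner product $\langle-,-\rangle$ on $\fg$. A level $\lambda\in H^4(BG;\ZZ)$ is an even integral symmetric form $\langle-,-\rangle_\lambda$ on $\Lambda$. We assume that it is nondegenerate. Let $\sigma$ be its signature, $D=\Lambda^*/\Lambda$ its discriminant group, and $k_1,\dots,k_r$ its eigenvalues relative to $\langle-,-\rangle$. The action of a connection $\Theta$ on a closed 3-manifold $X$ is
\begin{equation}\label{eq:action}
 S(\Theta)=\frac1{4e^2}\int_X\langle F_\Theta\wedge*F_\Theta\rangle-2\pi i\,\Gamma_\lambda(\Theta).
\end{equation}
Here $\Gamma_\lambda(\Theta)\in\RR/\ZZ$ is the Chern--Simons invariant. It equals $\frac12\int_W\langle F\wedge F\rangle_\lambda$ when $\Theta$ extends over a 4-manifold $W$ with boundary $X$.

Suppose $X$ is connected. The gauge equivalence classes of connections with Chern class $c\in H^2(X;\Lambda)$ and harmonic curvature form a torus $\mathcal J_c$. Every equivalence class is uniquely of the form $\Theta_0+a$, with $\Theta_0$ in some $\mathcal J_c$ and $a$ coexact. In an orthonormal eigenbasis of $\fg$,
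\[
 S(\Theta_0+a)=S(\Theta_0)+\pi\sum_l(a_l,Q_la_l),\qquad
 Q_l=\frac{|k_l|}{m_l}\curl^2-ik_l\curl,\qquad m_l=4\pi e^2|k_l|.
\]
The usual prescription for a quadratic gauge theory~\cite{Sch} therefore defines the functional integral of $\exp(-S)$ to be
\begin{equation}\label{eq:PI}
 \mathcal Z_{e,\lambda}(X)=\frac{(\det{}'\Delta_0)^{r/2}}{\Vol(G)\Vol(X)^{r/2}}\;\prod_l(\det Q_l)^{-1/2}\sum_{c}\int_{\mathcal J_c}\exp\bigl(-S(\Theta_0)\bigr)\,d\Theta_0 .
\end{equation}
The logarithms of the determinants are defined by zeta functions, $Q_l$ acts on coexact forms, and $d\Theta_0$ is the $L^2$ volume. The denominator is the volume of the group of constant gauge transformations. We extend $\mathcal Z_{e,\lambda}$ multiplicatively to disconnected $X$. We also need the local counterterm
\begin{equation}\label{eq:I}
 I_m(X)=\int_X\Bigl(\frac{m^3}{12\pi}+\frac{m\scal}{24\pi}\Bigr)\,d\mathrm{vol}.
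\end{equation}

\subsection{Statement of the theorem}

The state spaces vary with $e$, and their dimension drops in the limit. So we must say what convergence means.

\begin{definition}\label{def:limit}
Let $F_e$, $e>0$, be field theories. Suppose that the topology of $F_e(Y)$ is given by Hilbert seminorms $|\cdot|_\alpha$ whose index set does not depend on $e$. Let $F_\infty$ be a theory with finite dimensional state spaces, each with a fixed hermitian norm. Then $F_\infty$ is a \emph{singular limit} of $F_e$ if there are continuous linear maps
\[
 \iota_e\colon F_\infty(Y)\longrightarrow F_e(Y),\qquad \varpi_e\colon F_e(Y)\longrightarrow F_\infty(Y),
\]
equal to the identity for $Y=\emptyset$, with the following properties.
\begin{enumerate}
\item We have $\varpi_e\iota_e=1$. The map $\iota_e$ is an isometry for every seminorm, and $\varpi_e$ is bounded for some seminorm uniformly as $e\to\infty$.
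\item For every $X\colon Y\to Y'$ and every index $\alpha$ for $Y'$, there are an index $\beta$ for $Y$ and numbers $\epsilon(e)\to0$ such that
\[
 \bigl|F_e(X)\psi-\iota_eF_\infty(X)\varpi_e\psi\bigr|_\alpha\le\epsilon(e)\,|\psi|_\beta\qquad\text{for all }\psi\in F_e(Y).
\]
\end{enumerate}
\end{definition}

Thus partition functions converge, and in the limit every bordism annihilates the kernel of $\varpi_e$. In the following, $Z_\lambda$ is the Reshetikhin--Turaev theory of $D$ and $\gamma_c$ is gravitational Chern--Simons theory. Both are recalled in~\S\ref{subsec:top}.

\begin{theorem}\label{thm:main}
Let $G$ be a torus and $\lambda$ a nondegenerate level of signature $\sigma$. There are field theories
\[
 F_{e,\lambda},\ F_\lambda\colon\Btt(\sF_{\Riem,w_1})\longrightarrow\tV,\qquad e>0,
\]
with the following properties.
\begin{enumerate}
\item The state spaces of $F_{e,\lambda}$ are nuclear Fr\'echet spaces. On a closed manifold,
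\[
 F_{e,\lambda}(X)=\mathcal Z_{e,\lambda}(X)\,\exp\Bigl(-\sum_lI_{m_l}(X)\Bigr).
\]
\item $F_\lambda$ is a singular limit of $F_{e,\lambda}$ as $e\to\infty$, with $\epsilon(e)=O(1/e^2)$.
\item The pullback of $F_\lambda$ to $\sF_{\Riem,w_1,p_1}$ is isomorphic to $Z_\lambda\otimes\gamma_\sigma$. The projectivization of $F_\lambda$ factors through $\Btt(\sF_{w_1})$.
\item The anomaly of this projective theory extends to the invertible 4-dimensional oriented theory with partition function $\exp\bigl(\frac{2\pi i\sigma}{24}\langle p_1(W),[W]\rangle\bigr)$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The four statements correspond to the four parts of~\cite[Conjecture~1.8]{FT}. The central charge is specified in~\cite[\S1.3]{FT} for positive definite levels, and for a torus that formula gives $r=\sigma$. The theorem covers indefinite levels too.
\item The counterterm cannot be omitted. By Propositions~\ref{prop:det} and~\ref{prop:PI}, the value of $\log|\mathcal Z_{e,\lambda}|$ on a 3-sphere grows like a positive multiple of $e^6$.
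\item The state spaces are built from correlation functions on closed manifolds. In particular $F_{e,\lambda}$ also reproduces the correlation functions of the curvature; see Remark~\ref{rem:curv}.
\item We work with the definition of field theory in which the conjecture is stated, one bordism at a time. We do not treat smooth families~\cite[Remark~1.5]{FT} or unitary structures. We prove nothing about nonabelian groups.
\end{enumerate}
\end{remark}

\section{The self-dual field on a closed manifold}\label{sec:2}

The self-dual field of mass $m>0$ is a 1-form $f$ with action $\frac12(f,Pf)$, where
\[
 P=m+i\curl .
\]
On a closed manifold $X$ the operator $\curl$ is self-adjoint, so $P$ is invertible. Let $\nu$ run over the nonzero eigenvalues of $\curl$, and for $\re s>3$ set
\[
 \zeta(s)=\sum|\nu|^{-s},\qquad\eta(s)=\sum\sgn(\nu)|\nu|^{-s},\qquad
 \Phi(s,m)=\sum\log(1+i\nu/m)\,|\nu|^{-s}.
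\]
Logarithms and powers are principal.

We use two standard facts. The first comes from subtracting the heat expansion of $\Delta_0$ from that of $\Delta_1$:
\[
 \sum\exp(-t\nu^2)\sim b_0-b_1+(4\pi t)^{-3/2}\Bigl(2\Vol(X)-\frac{2t}3\int_X\scal+\cdots\Bigr),
\]
where the dots stand for higher integer powers of $t$. Hence $\zeta(0)=b_0-b_1$, and $\zeta$ has at most simple poles, located at $3,1,-1,\dots$. The first two residues are
\begin{equation}\label{eq:res}
 r_3=\frac{\Vol(X)}{\pi^2},\qquad r_1=-\frac1{6\pi^2}\int_X\scal .
\end{equation}
The second fact is that $\sum\nu\exp(-t\nu^2)=O(t^{1/2})$. This is the local regularity theorem of Bismut--Freed~\cite[\S2]{BF}, applied to the odd signature operator. Hence $\eta$ is holomorphic for $\re s>-2$; we write $\eta_X=\eta(0)$. As Mellin transforms of these heat traces, $\Gamma(\frac s2)\zeta(s)$ and $\Gamma(\frac{s+1}2)\eta(s)$ are bounded at infinity in closed vertical strips of that half plane.

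\begin{proposition}\label{prop:det}\leavevmode
\begin{enumerate}
\item $\Phi(s,m)$ continues meromorphically to $\re s>-1$. Near $s=0$ it is holomorphic in $s$ and smooth in $m$. Set $\Phi_X(m)=\Phi(0,m)$.
\item The operator $Q=m^{-1}\curl^2-i\curl$ on coexact forms has $\zeta_Q(0)=\zeta(0)$ and
\[
 \log\det Q=-\zeta'(0)-\tfrac{\pi i}2\eta_X+\Phi_X(m).
\]
\item $\Phi_X(m)=-2I_m(X)+O(1/m)$ as $m\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\xi=im/\nu$. Let $h(s,\xi)$ be holomorphic for $s\in\CC$ and $\xi\notin[1,\infty)$. Then $\sum h(s,\xi)|\nu|^{-s}$ continues to $\re s>-1$ and is regular at $0$. Indeed, the Taylor terms of degree at most~3 in $\xi$ contribute multiples of $\zeta(s)$, $\eta(s+1)$, $\zeta(s+2)$, $\eta(s+3)$, and the remainder is absolutely summable. Statement~(1) now follows from
\begin{equation}\label{eq:log}
 \log(1+i\nu/m)=\log|\nu|-\log m+\tfrac{\pi i}2\sgn\nu+\log(1-\xi).
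\end{equation}

For (2), write $\zeta_Q(s)=m^s\sum|\nu|^{-2s}(1-\xi)^{-s}$ and $(1-\xi)^{-s}=1-s\log(1-\xi)+s^2h(s,\xi)$. The last term contributes $O(s^2)$. So $\zeta_Q(0)=\zeta(0)$, and
\[
 -\zeta_Q'(0)=-\zeta(0)\log m-2\zeta'(0)+\Bigl[\sum\log(1-\xi)|\nu|^{-s}\Bigr]_{s=0}.
\]
Now substitute~\eqref{eq:log}.

For (3), use $\log(1+x)=\frac1{2\pi i}\int_{\re z=1/2}\frac{\pi x^z}{z\sin\pi z}\,dz$ with $x=i\nu/m$. For $\re s>7/2$ this gives
\[
 \Phi(s,m)=\frac1{2\pi i}\int_{\re z=1/2}\frac{\pi m^{-z}}{2z}\left(\frac{\zeta(s-z)}{\sin(\pi z/2)}+\frac{i\,\eta(s-z)}{\cos(\pi z/2)}\right)dz .
\]
By Stirling's formula the integrand decays exponentially in vertical strips. As $s$ moves to $0$, the poles at $z=s-3$ and $z=s-1$ cross the contour. At $s=0$ they contribute
\[
 \sum_{p=1,3}\frac{\pi r_p\,m^p}{2p\sin(\pi p/2)}=-2I_m(X),
\]
by~\eqref{eq:res}. In the remaining integral set $s=0$ and move the contour to $\re z=3/2$. We pass at most a simple pole at $z=1$, so this integral is $O(1/m)$.
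\end{proof}

For a smooth complex 1-form $j$ on $X$, called a \emph{source}, define
\begin{equation}\label{eq:z}
 z_m(X,j)=\exp\Bigl(-\tfrac12\Phi_X(m)-I_m(X)+\tfrac12(j,P^{-1}j)\Bigr),\qquad z_m(X)=z_m(X,0).
\end{equation}
This is the renormalized generating function of the self-dual field. It never vanishes, it is multiplicative under disjoint union, and
\begin{equation}\label{eq:zlim}
 z_m(X)=1+O(1/m).
\end{equation}

\section{Polarizations}\label{sec:3}

\subsection{Boundary values}

For a closed oriented surface $Y$, let $V(Y)$ be the space of complex 1-forms $a$ such that $a$ and $da$ are both of Sobolev class $H^{-1/2}$. For a compact 3-manifold $X$, let $H(X)$ be the space of $L^2$ 1-forms $f$ with $\curl f\in L^2$. We use the following trace theorem~\cite{P}; see~\cite{HKT} for its symplectic interpretation. Smooth forms are dense in $H(X)$. Pullback to the boundary extends to a bounded surjection $H(X)\to V(\partial X)$, whose kernel $H_0(X)$ is the closure of the forms supported in the interior. The skew form $\Omega(a,b)=i\int a\wedge b$ extends continuously to $V(\partial X)$.

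We omit the pullback from the notation. Stokes' theorem gives
\begin{equation}\label{eq:green}
 (Pf,g)-(f,Pg)=\Omega(f,g),\qquad f,g\in H(X).
\end{equation}
In particular, forms of class $H$ on the two sides of a surface combine to a form of class $H$ exactly when their boundary values agree.

Let $\sB(X)\subset H(X)$ be the kernel of $P$, with the $L^2$ norm. Let $f\in\sB(X)$, and let $\chi$ be a real Lipschitz function that is locally constant on $\partial X$. Stokes' theorem for $\chi\bar f\wedge f$ gives the \emph{energy identity}
\begin{equation}\label{eq:energy}
 \Omega(\chi\bar f,f)=2m\int_X\chi|f|^2+i\int_Xd\chi\wedge\bar f\wedge f .
\end{equation}
The last term is at most $\int|d\chi|\,|f|^2$ in absolute value.

\begin{definition}
A \emph{polarization} of $V=V(Y)$ is a closed $\Omega$-isotropic subspace $L$ such that $V=L\oplus\bar L$ and $\|x\|^2=\Omega(\bar x,x)$ is an equivalent Hilbert norm on $L$.
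\end{definition}

Choose a reference polarization $L_+$ and put $L_-=\bar L_+$. We write elements of $V$ as $x+y$ with $x\in L_+$ and $y\in L_-$. The pairing $y\cdot x=\Omega(y,x)$ makes $L_\pm$ dual Hilbert spaces. Transposes and symmetry of operators refer to this pairing. We have
\[
 \Omega(\overline{x+y},x+y)=\|x\|^2-\|y\|^2 .
\]

\begin{lemma}\label{lem:pol}\leavevmode
\begin{enumerate}
\item The polarizations of $V$ are the graphs of the symmetric operators $A\colon L_+\to L_-$ with $\|A\|<1$.
\item Pullback maps $\sB(X)$ isomorphically onto a polarization of $V(\partial X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a polarization $L$ we have $\|x\|^2-\|y\|^2\ge c(\|x\|^2+\|y\|^2)$ for some $c>0$. So $L$ is the graph of a strict contraction defined on a closed subspace of $L_+$. A vector of $L_+$ orthogonal to that subspace is orthogonal to $L$ for the indefinite hermitian form. It therefore lies in $\bar L$, where the form is negative definite, and so it is zero. Isotropy of the graph is symmetry of $A$. Conversely, such a graph is complementary to its conjugate because $1-\bar AA$ is invertible.

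For (2), isotropy follows from~\eqref{eq:green}. For $f\in\sB(X)$ we have $\Omega(\bar f,f)=2m\|f\|^2$ and $\|\curl f\|=m\|f\|$. So pullback is an isomorphism onto a closed, uniformly positive subspace $L$. Give $H(X)$ the norm $(m^2\|f\|^2+\|\curl f\|^2)^{1/2}$. A form $f$ orthogonal to $H_0(X)$ satisfies $\curl^2f=-m^2f$. It is the sum of $\frac12(f-\frac im\curl f)\in\sB(X)$ and $\frac12(f+\frac im\curl f)\in\overline{\sB(X)}$. Hence $V=L+\bar L$.
\end{proof}

Let $M$ be a left cap of $Y$, with operator $A$ as in the lemma. Let $\Pi\colon L_+\to L^2(M)$ send $x$ to the element of $\sB(M)$ with boundary value $x+Ax$. For $j\in L^2(M)$ the equation $Pf=j$ can be solved, since it can be solved on a closed manifold containing $M$. Apply~\eqref{eq:green} with $g$ in the image of $\Pi$. We find that the solutions correspond bijectively to the boundary values $x+y$ such that
\begin{equation}\label{eq:left}
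 y=Ax+v,\qquad v=\Pi^tj .
\end{equation}
They are the forms $G_Mj+\Pi x$, where $G_M\colon L^2(M)\to H(M)$ is the bounded operator giving the solution with $x=0$. In the same way a right cap $N$ with source $j'$ imposes
\begin{equation}\label{eq:right}
 x=By+w,\qquad w=\Pi'^{\,t}j',
\end{equation}
where $B\colon L_-\to L_+$ is symmetric and $\|B\|<1$. We call $(A,v)$ and $(B,w)$ the \emph{data} of the caps. On $MN$ the form $P^{-1}(j+j')$ restricts on $Y$ to the unique common solution $x+y$ of~\eqref{eq:left} and~\eqref{eq:right}. Therefore
\begin{equation}\label{eq:source}
 \bigl(j+j',P^{-1}(j+j')\bigr)=(j,G_Mj)+(j',G_Nj')+v\cdot x+y\cdot w .
\end{equation}
Taking $j'=0$, we also see that the compression of $P^{-1}$ to $L^2(M)$ is
\begin{equation}\label{eq:block}
 G_M+\Pi(1-BA)^{-1}B\,\Pi^t .
\end{equation}

Now let $X\colon Y\to Y'$ be a bordism, with reference polarizations $L_+,L'_+$ at its ends. Apply Lemma~\ref{lem:pol} with the reference polarization $L_-\oplus L'_+$ of $V(\partial X)$. The boundary values of $\sB(X)$ are the solutions of
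\begin{equation}\label{eq:S}
 \begin{pmatrix}x\\y'\end{pmatrix}=\mS\begin{pmatrix}y\\x'\end{pmatrix},\qquad
 \mS=\begin{pmatrix}R&T^t\\T&R'\end{pmatrix},\qquad\|\mS\|<1,
\end{equation}
with $R$ and $R'$ symmetric. We call $\mS$ the \emph{scattering matrix}. If $M$ has data $(A,v)$, then elimination of $x$ and $y$ shows that $MX$ has data
\begin{equation}\label{eq:push}
 \mS_*(A,v)=\bigl(R'+T(1-AR)^{-1}AT^t,\ T(1-AR)^{-1}v\bigr).
\end{equation}
There is a mirror formula for right caps.

\subsection{Estimates}

Write $\|\cdot\|_1$ for the trace norm.

\begin{proposition}\label{prop:small}
Let $X$ be a bordism. Let $A_0,A_1$ be the operators of two left caps of $Y$.
\begin{enumerate}
\item The operators $T$ and $A_1-A_0$ are of trace class. Their trace norms are $O(\exp(-\varepsilon m))$ as $m\to\infty$, for some $\varepsilon>0$, uniformly in the reference polarizations.
\item Fix the reference polarization and vary $m$. Then $A_a$ is differentiable in operator norm, with $\dot A_a=-\Pi_a^t\Pi_a$, and $A_1-A_0$ is differentiable in trace norm. There is $c>0$ such that $1-\|A_a\|^2\ge c/m$ for $m\ge1$.
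\end{enumerate}
The same statements hold for right caps.
\end{proposition}

\begin{proof}
We first claim that for a compact set $K$ in the interior of $X$, the restriction map $\sB(X)\to L^2(K)$ is of trace class, with exponentially small trace norm. Let $\rho$ be the distance to $\partial X$, and choose $\rho_0>0$ with $\rho>\rho_0$ on $K$. Take $\chi=\exp(2m\min(\rho,\rho_0))-1$ in~\eqref{eq:energy}. This gives $\int\chi|f|^2\le\int_{\rho<\rho_0}(\chi+1)|f|^2$, that is,
\[
 \int_{\rho\ge\rho_0}|f|^2\le\exp(-2m\rho_0)\,\|f\|^2 .
\]
An element of $\sB(X)$ is coclosed, so $\Delta f=-m^2f$. The interior elliptic estimate for $\Delta^2$ then bounds its $H^4$ norm near $K$ by $C(1+m^4)\exp(-m\rho_0)\|f\|$. In dimension three the inclusion $H^4\to L^2$ is of trace class. This proves the claim.

Next suppose that $f\in\sB(X)$ has boundary value $y'\in L'_-$ on $Y'$. Take a smooth $\chi\ge0$ that is $0$ near $Y$ and $1$ near $Y'$. Then~\eqref{eq:energy} gives
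\begin{equation}\label{eq:out}
 \|y'\|^2\le\int_X|d\chi|\,|f|^2 .
\end{equation}
Apply this to the solution of~\eqref{eq:S} with $x'=0$, for which $y'=Ty$ and $2m\|f\|^2\le\|y\|^2$. We see that $T$ factors boundedly through the restriction to $K=\operatorname{supp}d\chi$, with bounds independent of the reference polarizations. This proves~(1) for $T$.

Two left caps share a collar of $Y$. On it the form $\Pi_1x-\Pi_0x$ is a solution with boundary value $(A_1-A_0)x\in L_-$ on $Y$, and $2m\|\Pi_ax\|^2\le\|x\|^2$. Apply~\eqref{eq:out} to the collar and the claim to each cap. This completes~(1).

For (2), let $\mu\in\CC$ be near $m$. The operator $\Pi(\mu)=(1+(\mu-m)G_M)^{-1}\Pi$ solves $(\mu+i\curl)f=0$ with prescribed $x$. So $A(\mu)$ is holomorphic, and~\eqref{eq:left} with $j=-\Pi x$ gives $\dot A=-\Pi^t\Pi$. The identity~\eqref{eq:energy} holds for these solutions with $\re\mu$ in place of $m$. Hence~\eqref{eq:out} and the elliptic estimate show that $A_1(\mu)-A_0(\mu)$ is locally bounded in trace norm. By Cauchy's formula it is holomorphic in trace norm. Finally, for $f=\Pi x$ we have $\|x\|^2-\|Ax\|^2=2m\|f\|^2$, and the trace theorem gives $\|x\|^2\le C(1+m^2)\|f\|^2$. The last assertion follows.
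\end{proof}

\subsection{The gluing law}

Let $M_0,M_1$ be left caps of $Y$, and let $N_0,N_1$ be right caps. For a quantity $q_{ab}$ indexed by $a,b\in\{0,1\}$, write $\delta q=\sum(-1)^{a+b}q_{ab}$.

\begin{proposition}\label{prop:glue}
For every $m>0$ and every reference polarization,
\begin{equation}\label{eq:glue}
 \delta\,\Phi_{M_aN_b}(m)=-\sum_{k\ge1}\frac1k\Tr\delta\bigl[(B_bA_a)^k\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Keep the reference polarization fixed and vary $m$. We show that both sides vanish at infinity and have the same derivative.

Call the right side $\Xi(m)$, and let $q<1$ be the largest of the norms of the $A_a$ and $B_b$. Then
\[
 \bigl\|\delta[(B_bA_a)^k]\bigr\|_1\le2kq^{2k-1}\|B_1-B_0\|_1 .
\]
So the series converges, locally uniformly for complex masses near the positive axis, and $|\Xi|\le2\|B_1-B_0\|_1/(1-q^2)$. This tends to zero as $m\to\infty$ by Proposition~\ref{prop:small}. Since $I_m$ is local, $\delta I_m=0$. So the left side tends to zero as well, by Proposition~\ref{prop:det}(3).

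Differentiate $\Xi$ term by term. In the words containing $\dot A_a$, sum first over $b$. In those containing $\dot B_b$, sum first over $a$. Each resulting difference is of trace class, and the letters may be rotated cyclically under the trace. We obtain
\begin{equation}\label{eq:Xi}
\begin{split}
 \dot\Xi={}&-\sum_a(-1)^a\Tr\Bigl[\bigl((1-B_0A_a)^{-1}B_0-(1-B_1A_a)^{-1}B_1\bigr)\dot A_a\Bigr]\\
 &-\sum_b(-1)^b\Tr\Bigl[\bigl((1-A_0B_b)^{-1}A_0-(1-A_1B_b)^{-1}A_1\bigr)\dot B_b\Bigr]\\
 ={}&\sum_a(-1)^a\Tr_{M_a}\bigl(P_{a0}^{-1}-P_{a1}^{-1}\bigr)+\sum_b(-1)^b\Tr_{N_b}\bigl(P_{0b}^{-1}-P_{1b}^{-1}\bigr).
\end{split}
\end{equation}
Here $P_{ab}$ is the operator on $M_aN_b$, and $\Tr_{M_a}$ is the trace of the difference of the compressions to $L^2(M_a)$. The second equality uses~\eqref{eq:block}, the formula $\dot A=-\Pi^t\Pi$, and their mirror images.

On a closed manifold the spectral theorem gives
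\[
 P^{-1}-\frac1m=-\int_0^\infty\exp(-tm^2)\,k(t)\,dt,\qquad k(t)=\Bigl(i\curl+\frac1m\curl^2\Bigr)\exp(-t\Delta_1).
\]
The manifolds $M_aN_0$ and $M_aN_1$ contain isometric neighborhoods of $M_a$. By locality of the heat kernel, the kernel of $k_{a0}(t)-k_{a1}(t)$ is $O(t^\infty)$ near $M_a\times M_a$, with all its derivatives. So the difference of the inverses has a smooth kernel there, and its trace is the integral over the diagonal. The same holds for $N_b$. Set $\theta_{ab}(t)=\Tr k_{ab}(t)$. Then $\delta\theta(t)$ is $O(t^\infty)$ at zero and decays exponentially at infinity, and~\eqref{eq:Xi} becomes
\[
 \dot\Xi=\Psi(0),\qquad\text{where}\quad\Psi(u)=-\int_0^\infty\exp(-tm^2)\,\delta\theta(t+u)\,dt .
\]

On the other hand, for large $\re s$,
\[
 \partial_m\delta\Phi(s,m)=\delta\sum\Bigl(\frac1{m+i\nu}-\frac1m\Bigr)|\nu|^{-s}=\frac1{\Gamma(s/2)}\int_0^\infty u^{s/2-1}\Psi(u)\,du .
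\]
The function $\Psi$ is continuous on $[0,\infty)$ and decays exponentially. So the last expression is holomorphic for $\re s>0$, and it tends to $\Psi(0)$ as $s\downarrow0$. Thus the two derivatives agree.
\end{proof}

\subsection{Reflectionless polarizations}

Each bordism determines preferred polarizations at its two ends.

\begin{proposition}\label{prop:fix}
For every bordism $C\colon Y\to Y'$ there is a unique pair of reference polarizations for which $R=0$ and $R'=0$.
\end{proposition}

\begin{proof}
Start with any reference polarizations. Let $\mathcal U$ be the open unit ball in the Banach space of symmetric operators $L_+\to L_-$. The first component of~\eqref{eq:push} pushes a polarization $A\in\mathcal U$ forward to a polarization $A'$ of $V(Y')$. It is holomorphic in $A$. Moreover $\|A'\|\le\|\mS\|$, because the inequalities
\[
 \|x\|^2+\|y'\|^2\le\|\mS\|^2\bigl(\|y\|^2+\|x'\|^2\bigr),\qquad\|y\|\le\|x\|
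\]
imply $\|y'\|\le\|\mS\|\,\|x'\|$. The mirror formula pulls back conjugates of polarizations, with the same bound.

Define a map $\mathcal U\to\mathcal U$ in four steps: push forward, conjugate, pull back, conjugate. It is holomorphic, and its image lies in the closed ball of radius $\|\mS\|<1$. The Earle--Hamilton theorem~\cite{EH} says that a holomorphic self-map of a bounded domain in a Banach space has a unique fixed point if its image has positive distance from the boundary. A fixed point of our map is a polarization $L$ whose pushforward $L'$ has the property that $\bar L'$ pulls back to $\bar L$. When $L$ and $L'$ are used as references, these two conditions read $R'=0$ and $R=0$.
\end{proof}

\begin{example}
Let $C=[0,t]\times Y$ have a product metric. The equation $Pf=0$ determines the normal component of $f$ from the tangential component $a$, and it reduces to
\[
 \partial_ta=\mathcal Da,\qquad\mathcal D=-i\bigl(m*+\,m^{-1}d*d\bigr),\qquad\mathcal D^2=\Delta_Y+m^2 .
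\]
The positive spectral subspace $L_+$ of $\mathcal D$ is a polarization, by the proof of Lemma~\ref{lem:pol} for $(-\infty,0]\times Y$. It is reflectionless, and $T=\exp(-t\sqrt{\Delta_Y+m^2})$ on $L_-$. The one-particle energies are $\sqrt{\mu+m^2}$, for each nonzero eigenvalue $\mu$ of the Laplacian on functions, together with $m$ repeated $\frac12b_1(Y)$ times. This is the familiar gapped spectrum of canonical quantization.
\end{example}

\section{The self-dual field as a functor}\label{sec:4}

\subsection{Gaussian vectors}

For a Hilbert space $E$, let $\Fock(E)$ be the bosonic Fock space, realized as a space of entire functions on the dual $E^*$. Its dual is $\Fock(E^*)$. We recall some standard facts~\cite{S}, \cite[Chapter~VI]{N}. Let $A\colon E^*\to E$ be symmetric and of trace class with $\|A\|<1$, and let $v\in E$. Then
\[
 g(A,v)(z)=\exp\bigl(\tfrac12Az\cdot z+v\cdot z\bigr)
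\]
lies in $\Fock(E)$ and depends continuously on $v$. For similar data $(B,w)$ on $E^*$,
\begin{equation}\label{eq:pair}
 \bigl\langle g(B,w),g(A,v)\bigr\rangle=\det(1-BA)^{-1/2}\exp\bigl(\tfrac12(v\cdot x+y\cdot w)\bigr).
\end{equation}
Here $y=Ax+v$ and $x=By+w$, and the square root is defined by the power series of $\Tr\log(1-BA)$. In particular
\begin{equation}\label{eq:vac}
 \|g(A,0)-1\|=O(\|A\|_1)\qquad\text{as }\|A\|_1\to0 .
\end{equation}

\begin{lemma}\label{lem:gauss}\leavevmode
\begin{enumerate}
\item Fix $A$, and let $v$ run over a dense subset of $E$. Then the $g(A,v)$ span a dense subspace of $\Fock(E)$.
\item Let $\mS\colon E\oplus E'^*\to E^*\oplus E'$ be a symmetric trace class matrix as in~\eqref{eq:S}. View $g(\mS,0)\in\Fock(E^*)\otimes\Fock(E')$ as a Hilbert--Schmidt operator $\Fock(E)\to\Fock(E')$. It sends $g(A,v)$ to a nonzero multiple of $g(\mS_*(A,v))$.
\end{enumerate}
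\end{lemma}

\begin{proof}
The closed span in (1) contains $g(A,v)$ for all $v$. The Weyl operator of $\xi\in E$ sends $g(A,v)$ to a multiple of $g(A,v+\xi-A\bar\xi)$, and the Weyl operators act irreducibly. This proves~(1).

For (2), the value at $z$ of the image is $\exp(\frac12R'z\cdot z)\,\langle g(R,T^tz),g(A,v)\rangle$. By~\eqref{eq:pair} this is a nonzero constant times
\[
 \exp\Bigl(\tfrac12\bigl(R'+T(1-AR)^{-1}AT^t\bigr)z\cdot z+T(1-AR)^{-1}v\cdot z\Bigr).\qedhere
\]
\end{proof}

\subsection{The Hilbert space of a bordism}

Let $C\colon Y\to Y'$ be a bordism, with the polarizations of Proposition~\ref{prop:fix}. Let $T=U|T|$ be the polar decomposition, and set $E_C=(\ker T)^\perp$. Factor $T$ as
\[
 L_-\xrightarrow{\ T_1=|T|^{1/2}\ }E_C\xrightarrow{\ T_2=U|T|^{1/2}\ }L'_- .
\]
Both factors are Hilbert--Schmidt strict contractions, and $T_1$ and $T_2^t$ have dense range. Define
\[
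 \sH(C)=\Fock(E_C).
\]
By the uniqueness in Proposition~\ref{prop:fix}, we have $\sH(C\sqcup C')=\sH(C)\otimes\sH(C')$.

From now on a bold letter, such as $\bM=(M,j)$, denotes a cap with a smooth source supported in its interior. Let $\bM$ be a left cap of $Y$ with data $(A,v)$, and let $\bN$ be a right cap of $Y'$ with data $(B,w)$. Put
\[
 g_C(\bM)=g(T_1AT_1^t,T_1v)\in\sH(C),\qquad g'_C(\bN)=g(T_2^tBT_2,T_2^tw)\in\sH(C)^* .
\]

\begin{proposition}\label{prop:fact}\leavevmode
\begin{enumerate}
\item There are nonzero multiples $u_C(\bM)$ of $g_C(\bM)$ and $u'_C(\bN)$ of $g'_C(\bN)$ such that
\[
 z_m(\bM C\bN)=\bigl\langle u'_C(\bN),u_C(\bM)\bigr\rangle\qquad\text{for all }\bM,\bN .
\]
They are unique up to $(u_C,u'_C)\mapsto(tu_C,t^{-1}u'_C)$ with $t\in\CC^\times$.
\item Let $C,X,C'$ be composable bordisms. There is a Hilbert--Schmidt operator $\cK\colon\sH(C)\to\sH(C')$ such that $\cK u_C(\bM)=u_{C'}(\bM CX)$ for all $\bM$.
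\item We have $u_{C\sqcup C'}(\bM\sqcup\bM')=t\,u_C(\bM)\otimes u_{C'}(\bM')$, with $t\ne0$ independent of $\bM$ and $\bM'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The right cap $C\bN$ of $Y$ has data $(\tilde B,\tilde w)=(T^tBT,T^tw)$, and $\tilde B$ is of trace class. By Proposition~\ref{prop:glue}, the nowhere zero function
\[
 h(M,N)=z_m(MCN)\det(1-\tilde BA)^{1/2}
\]
satisfies $h(M_0,N_0)h(M_1,N_1)=h(M_0,N_1)h(M_1,N_0)$. So it is a function of $M$ times a function of $N$. Let $y=Ax+v$ and $x=\tilde By+\tilde w$. By~\eqref{eq:source},
\[
 z_m(\bM C\bN)=c(\bM)\,c'(\bN)\,\det(1-\tilde BA)^{-1/2}\exp\bigl(\tfrac12(v\cdot x+y\cdot\tilde w)\bigr)
\]
for some nonzero numbers $c(\bM)$ and $c'(\bN)$.

We compare this with formula~\eqref{eq:pair} for $\langle g'_C(\bN),g_C(\bM)\rangle$. The determinant factors agree by cyclicity of the trace. Put $\hat y=T_1y$ and $\hat x=T_2^tBT_2\hat y+T_2^tw$. Then $x=T_1^t\hat x$, and so $\hat y=T_1AT_1^t\hat x+T_1v$. Also
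\[
 T_1v\cdot\hat x+\hat y\cdot T_2^tw=v\cdot x+y\cdot\tilde w .
\]
Hence the exponential factors agree too, and we may take $u_C=c\,g_C$ and $u'_C=c'g'_C$. Uniqueness holds because $z_m$ never vanishes.

For (2), let $\mS$ be the scattering matrix of $X$ for the outgoing polarization of $C$ and the incoming polarization of $C'$. Write $R_X,T_X,R'_X$ for its entries. Let $T_2$ belong to $C$ and $T_1'$ to $C'$. The matrix $\tilde\mS$ with entries
\begin{equation}\label{eq:tildeS}
 T_2^tR_XT_2,\qquad T_1'T_XT_2,\qquad T_1'R'_XT_1'^{\,t}
\end{equation}
is symmetric, of trace class, and of norm less than one. By~\eqref{eq:push}, the map $\tilde\mS_*$ takes the data of $g_C(\bM)$ to the data of $g_{C'}(\bM CX)$. Apply Lemma~\ref{lem:gauss}(2) to $\cK_0=g(\tilde\mS,0)$ and to its transpose. This gives
\[
 \cK_0u_C(\bM)=\kappa(\bM)\,u_{C'}(\bM CX),\qquad\cK_0^tu'_{C'}(\bN)=\kappa'(\bN)\,u'_C(XC'\bN),
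\]
with nonzero scalars. Pair the first equation with $u'_{C'}(\bN)$ and the second with $u_C(\bM)$. Since $z_m(\bM CXC'\bN)\neq0$, we get $\kappa(\bM)=\kappa'(\bN)$. So $\kappa$ is constant, and we set $\cK=\cK_0/\kappa$.

In (3) the two sides are proportional for each $\bM,\bM'$, and the same is true of the covectors. Pair with the covector of one fixed $\bN\sqcup\bN'$. Multiplicativity of $z_m$ shows that the ratio is constant.
\end{proof}

\subsection{State spaces}

Let $\sS(Y)$ be the free complex vector space on the isomorphism classes of left caps of $Y$ with sources. A bordism $X\colon Y\to Y'$ acts by concatenation, $\psi\mapsto\psi X$. An \emph{index} for $Y$ is a pair $\alpha=(X,C)$ of composable bordisms in which $X$ begins at $Y$. It defines a linear map and a seminorm:
\[
 u_\alpha\colon\sS(Y)\longrightarrow\sH_\alpha=\sH(C),\qquad u_\alpha(\psi)=u_C(\psi X),\qquad|\psi|_\alpha=\|u_\alpha(\psi)\| .
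\]
The seminorm is well defined up to a positive constant.

\begin{definition}
The space $\sM_m(Y)$ is the Hausdorff completion of $\sS(Y)$ for the seminorms $|\cdot|_\alpha$.
\end{definition}

\begin{theorem}\label{thm:M}
Concatenation and disjoint union make $\sM_m$ a field theory over $\sF_{\Riem,w_1}$. Its state spaces are nuclear Fr\'echet spaces, and its partition function is $z_m$. Right caps with sources define continuous functionals that separate the points of $\sM_m(Y)$.
\end{theorem}

\begin{proof}
We have $|\psi X|_{(X',C)}=|\psi|_{(XX',C)}$. So concatenation is continuous, and $\sM_m$ is a functor.

Choose a representative of the germ $Y$, with normal coordinates, and let $t_k=3^{-k}t_0$ for a small $t_0>0$. Consider the indices
\[
 \beta_k=\bigl([0,t_k]\times Y,\ [t_k,2t_k]\times Y\bigr).
\]
Let $X$ be a bordism that begins at $Y$. For large $k$ it is the composite of the two bordisms of $\beta_k$ and a third bordism. For such $k$, and for \emph{every} index of the form $\alpha=(X,C)$ or $\alpha=(XX',C)$, Proposition~\ref{prop:fact}(2) gives
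\begin{equation}\label{eq:dom}
 u_\alpha=\cK\circ u_{\beta_k},\qquad\cK\text{ Hilbert--Schmidt.}
\end{equation}
Hence the $\beta_k$ define the topology. Likewise $u_{\beta_k}$ is the composite of $u_{\beta_{k+1}}$ with a Hilbert--Schmidt operator.

We claim that $u_{\beta_k}$ has dense image. Fix a left cap $M$ and let $\Pi$ belong to the cap $M\cup([0,t_k]\times Y)$. A solution of $(\Delta+m^2)f=0$ that vanishes on $M$ also vanishes on the collar, by unique continuation~\cite{Ar}. So $x\mapsto(\Pi x)|_M$ is injective. Hence the vectors $\Pi^tj$, for sources $j$ supported in the interior of $M$, are dense in $L_-$. The claim follows from Lemma~\ref{lem:gauss}(1). Therefore
\[
 \sM_m(Y)=\varprojlim_k\sH_{\beta_k},
\]
with Hilbert--Schmidt connecting maps. This is a nuclear Fr\'echet space.

Let $X\colon Y\to Y'$. In~\eqref{eq:dom} one value of $k$ serves for all indices of $Y'$. So $\sM_m(X)$ factors through a continuous map $\sH_{\beta_k}\to\sM_m(Y')$. It then factors through the trace class map $\sH_{\beta_{k+2}}\to\sH_{\beta_k}$, and hence it is nuclear.

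By Proposition~\ref{prop:fact}(3), the map $\sS(Y)\otimes\sS(Y')\to\sS(Y\sqcup Y')$ pulls the $k$th seminorm back to a multiple of the Hilbert tensor product of the $k$th seminorms. By the claim, its image is dense. It therefore induces an isomorphism
\[
 \sM_m(Y)\,\widehat\otimes\,\sM_m(Y')\cong\sM_m(Y\sqcup Y').
\]
(The usual completed tensor products agree for nuclear spaces.) Naturality, associativity, and symmetry hold already on caps.

Finally, let $\bN$ be a right cap of $Y$. For large $k$ it is the composite of the bordisms of $\beta_k$ with a right cap that carries the source. So $\psi\mapsto z_m(\psi\bN)$ is continuous, by Proposition~\ref{prop:fact}(1). For each $C$ the covectors $u'_C(\bN)$ span a dense subspace of $\sH(C)^*$, by Lemma~\ref{lem:gauss}(1) and the injectivity of $\Pi'$. Hence these functionals separate points. For $Y=\emptyset$ they are all multiples of $z_m$. So $z_m$ identifies $\sM_m(\emptyset)$ with $\CC$, and a closed manifold $X$ acts by $z_m(X)$.
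\end{proof}

\subsection{Infinite mass}

For each $Y$ choose a left cap $M_Y$ and a right cap $N_Y$, independent of $m$ and without sources. Take them empty if $Y$ is empty. Define
\[
 \iota_m(1)=M_Y,\qquad\varpi_m(\psi)=\frac{z_m(\psi N_Y)}{z_m(M_YN_Y)},
\]
and normalize each seminorm by $|M_Y|_\alpha=1$.

\begin{theorem}\label{thm:Mlim}
With these maps, the trivial theory is a singular limit of $\sM_m$ as $m\to\infty$. The error in Definition~\ref{def:limit}\textnormal{(2)} is $O(1/m)$, even in Hilbert--Schmidt norm.
\end{theorem}

\begin{proof}
Write $\approx$ for equality up to a relative error that is exponentially small in $m$. Fix a bordism $C$. The squared Hilbert--Schmidt norms of $T_1$ and $T_2$ equal $\|T\|_1$. This is exponentially small by Proposition~\ref{prop:small}(1), which applies although the polarizations now depend on $m$. By~\eqref{eq:vac}, caps without sources satisfy $g_C(M)\approx1$ and $g'_C(N)\approx1$. In the same way, \eqref{eq:tildeS} shows that $\cK_0\approx1\otimes1$ in Hilbert--Schmidt norm.

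Let $X\colon Y\to Y'$, and let $\alpha=(X',C)$ be an index for $Y'$. Take $\beta=\beta_k$ with $k$ large enough for both $X$ and $N_Y$; this does not depend on $m$. Then $\sM_m(X)$ is represented by an operator $\cK\colon\sH_\beta\to\sH_\alpha$, which is a multiple of $\cK_0$. The functional $\varpi_m$ is represented by a covector $b$ on $\sH_\beta$, which is a multiple of some $g'(N)$.

The vectors $a=u_\beta(M_Y)$ and $a'=u_\alpha(M_{Y'})$ have norm one. After adjusting the phases of $u_\beta$ and $u_\alpha$, we have $a\approx1$ and $a'\approx1$. Since $\langle b,a\rangle=1$, also $b\approx1$. This gives condition~(1) of Definition~\ref{def:limit}. It also shows that $\cK\approx\kappa\,a'\otimes b$ for some scalar $\kappa$.

To find $\kappa$, fix a right cap $N$ of the outgoing boundary of $C$. By~\eqref{eq:zlim},
\[
 \kappa\approx\frac{\langle u'_C(N),\cK a\rangle}{\langle u'_C(N),a'\rangle}
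 =\frac{z_m(M_YXX'CN)}{z_m(M_{Y'}X'CN)}=1+O(1/m).
\]
So the Hilbert--Schmidt norm of $\cK-a'\otimes b$ is $O(1/m)$. The operator $a'\otimes b$ represents $\iota_m\varpi_m$.
\end{proof}

Write $\sM_m^+=\sM_m$, and let $\sM_m^-$ be its composite with orientation reversal. The theory $\sM^-_m$ is built from $m-i\curl$, and Theorems~\ref{thm:M} and~\ref{thm:Mlim} hold for it too. We denote the partition functions by $z_m^\pm$.

\section{The singular limit of the gauge theory}\label{sec:5}

\subsection{The theory $F_\lambda$}\label{subsec:top}

The quadratic form $x\mapsto\exp(-\pi i\langle x,x\rangle_\lambda)$ on $D$ defines a pointed modular category. We use the following known properties of its Reshetikhin--Turaev theory. See~\cite[Chapters~II and~IV]{Tu} for the construction, \cite{BHMV,FST} for the formulation with $p_1$-structures, \cite{Wa} for the 4-dimensional anomaly, and~\cite{St,Ga2} for the pointed case.

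There is an invariant $\tau(X,\cL)$ of closed oriented 3-manifolds with a framed link $\cL$ colored by $D$. There is also a topological field theory $Z_\lambda$ over $\sF_{w_1,p_1}$, which extends to bordisms containing such links. They satisfy the following.
\begin{enumerate}[label=(RT\arabic*)]
\item Each $Z_\lambda(Y)$ is finite dimensional. It is spanned by the vectors of left caps with links, and its dual is spanned by the covectors of right caps with links.
\item Let $W$ be obtained by attaching $n$ 2-handles to a 4-ball, with linking matrix $\mL$. For $X=\partial W$ and the empty link,
\[
 \tau(X)=\exp\Bigl(\frac{\pi i\sigma}4\Sign W\Bigr)\,|D|^{-(n+1)/2}\sum_{x\in D^n}\exp\bigl(-\pi i\langle x,\mL x\rangle_\lambda\bigr).
\]
\item Let $X=\partial W$ carry a $p_1$-structure, with relative Pontrjagin number $p_1(W,X)$. Then
\[
 Z_\lambda(X,\cL)=\tau(X,\cL)\exp\Bigl(\frac{2\pi i\sigma}{24}\bigl(p_1(W,X)-3\Sign W\bigr)\Bigr).
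\]
\item The projectivization of $Z_\lambda$ descends to $\sF_{w_1}$. Its anomaly is the truncation of the invertible 4-dimensional theory with partition function $\exp(\frac{\pi i\sigma}4\Sign W)$.
\end{enumerate}
In (RT4) we take the anomaly, rather than its inverse, to be the factor that corrects the surgery sum in (RT2).

Next we recall the theory $\gamma_c$ from~\cite[\S4.2]{FT}. A metric and a $p_1$-structure determine a 3-form $\phi$. The state spaces of $\gamma_c$ are $\CC$, and a bordism $X$ acts by $\exp(\frac{2\pi ic}{24}\int_X\phi)$. Suppose $X=\partial W$, and give $W$ a metric that is a product near $X$. Then the integral of the Pontrjagin form has two expressions:
\[
 p_1(W,X)+\int_X\phi=\int_Wp_1(\nabla)=3\Sign W+3\eta_X .
\]
The first is the defining property of $\phi$. The second is the signature theorem of Atiyah--Patodi--Singer~\cite[Theorem~4.14]{APS}. With (RT3) they give, for every $p_1$-structure on $X$,
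\begin{equation}\label{eq:Fl}
 Z_\lambda(X,\cL)\,\gamma_\sigma(X)=\tau(X,\cL)\exp\Bigl(\frac{\pi i\sigma}4\eta_X\Bigr).
\end{equation}

The right side of~\eqref{eq:Fl} does not involve a $p_1$-structure. Call it $F_\lambda(X,\cL)$, and apply to it the universal construction of~\cite{BHMV}. Thus $F_\lambda(Y)$ is the span of the Riemannian left caps of $Y$ with links, modulo the combinations that pair to zero with every right cap with links. Bordisms act by concatenation.

\begin{proposition}\label{prop:Fl}
The functor $F_\lambda$ is a field theory with finite dimensional state spaces. It satisfies statements \textnormal{(3)} and \textnormal{(4)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Choose a $p_1$-structure on the germ $Y$. It extends over any cap $M$, since the obstruction lies in $H^4(M,Y;\ZZ)=0$. Send $(M,\cL)$ to $\gamma_\sigma(M)Z_\lambda(M,\cL)\in Z_\lambda(Y)$, and do the same for right caps. By~\eqref{eq:Fl}, the pairing of two such elements is the value of $F_\lambda$ on the union. By (RT1) the assignment does not depend on the extension, and it induces an isomorphism $F_\lambda(Y)\cong Z_\lambda(Y)$.

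These isomorphisms carry $F_\lambda(X)$ to $\gamma_\sigma(X)Z_\lambda(X)$, and they respect disjoint union. So $F_\lambda$ is symmetric monoidal, and its pullback is $Z_\lambda\otimes\gamma_\sigma$.

Two $p_1$-structures on $Y$ are joined by a $p_1$-structure on a cylinder, since $H^3(Y;\ZZ)=0$. Choose finitely many caps with links that span $F_\lambda(Y)$, and place this cylinder in a collar that they share. We see that the two isomorphisms differ by $Z_\lambda$ of the cylinder times a single scalar. Hence the projectivization of $F_\lambda$ is the pullback of the oriented projective theory in (RT4). Statement~(4) follows from $\langle p_1(W),[W]\rangle=3\Sign W$.
\end{proof}

\subsection{Evaluation of the functional integral}

The next proposition is the factorization of~\cite{DJ,PS}, with the normalization and phase that we need. Its topological part is the usual computation in abelian Chern--Simons theory~\cite{Sch,W,De,Ga1}. Let $s_l$ be the sign of $k_l$.

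\begin{proposition}\label{prop:PI}
For every closed $X$,
\[
 \mathcal Z_{e,\lambda}(X)\exp\Bigl(-\sum_lI_{m_l}(X)\Bigr)=F_\lambda(X)\prod_lz^{s_l}_{m_l}(X).
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is connected, so that $\zeta(0)=1-b_1$. Apply Proposition~\ref{prop:det}(2), with the orientation reversed when $k_l<0$. This gives
\[
 (\det Q_l)^{-1/2}\exp\bigl(-I_{m_l}(X)\bigr)=|k_l|^{(b_1-1)/2}\Bigl(\frac{\det'\Delta_0}{\det'\Delta_1}\Bigr)^{1/4}\exp\Bigl(\frac{\pi is_l}4\eta_X\Bigr)\,z_{m_l}^{s_l}(X).
\]

Translation by a harmonic form $h$ changes $\Gamma_\lambda$ by $\int\langle h\wedge F\rangle_\lambda$. Since $\lambda$ is nondegenerate, the integral over $\mathcal J_c$ vanishes unless $c$ is torsion. For torsion $c$ the connections are flat, and the integrand is a constant $\exp(2\pi i\Gamma_\lambda(c))$. The volume of $\mathcal J_c$ is $\Vol(G)^{b_1}\varrho^r$, where $\varrho$ is the covolume of $H^1(X;\ZZ)$ in the space of harmonic forms.

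We have $\Vol(G)^2\prod|k_l|=|D|$. In dimension three the Cheeger--M\"uller theorem~\cite{C,M} states that
\[
 \varrho\,\Vol(X)^{-1/2}(\det{}'\Delta_0)^{3/4}(\det{}'\Delta_1)^{-1/4}=|\Tors H_1(X;\ZZ)|^{-1/2}.
\]
Substitute all this in~\eqref{eq:PI}. It remains to show that
\begin{equation}\label{eq:tau}
 \tau(X)=|D|^{(b_1-1)/2}\,|\Tors H_1(X;\ZZ)|^{-r/2}\sum_{c\text{ torsion}}\exp\bigl(2\pi i\Gamma_\lambda(c)\bigr).
\end{equation}

Present $X$ as in (RT2). After handle slides $\mL=\mL_0\oplus0$, where $\mL_0$ is nondegenerate of size $n_0=n-b_1$. Then $|\Tors H_1(X;\ZZ)|=|\det\mL_0|$, and the torsion classes $c$ are indexed by $y\in\mL_0^{-1}\Lambda^{n_0}/\Lambda^{n_0}$. The corresponding bundle extends over $W$, with a connection whose curvature is supported in the interior and represents $y\in H^2(W,X;\fg)$. Hence $\Gamma_\lambda(c)=q(y)$, where $q(y)=\frac12\langle y,\mL_0y\rangle_\lambda$.

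The form $2q$ makes $\Lambda^{n_0}$ an even lattice of signature $\sigma\Sign W$. Let $\mathcal A$ be its discriminant group. It contains the subgroup $\mathcal A_0=D^{n_0}$, whose annihilator is $\mathcal A_0^\perp=\mL_0^{-1}\Lambda^{n_0}/\Lambda^{n_0}$. By orthogonality of characters and Milgram's formula~\cite[Appendix~4]{MH},
\begin{align*}
 \sum_{y\in\mathcal A_0^\perp}\exp\bigl(2\pi iq(y)\bigr)
 &=\frac1{|\mathcal A_0|}\sum_{x\in\mathcal A_0}\sum_{y\in\mathcal A}\exp\bigl(2\pi i(q(x+y)-q(x))\bigr)\\
 &=\frac{|\mathcal A|^{1/2}}{|\mathcal A_0|}\exp\Bigl(\frac{\pi i\sigma}4\Sign W\Bigr)\sum_{x\in\mathcal A_0}\exp\bigl(-2\pi iq(x)\bigr).
\end{align*}
Here $|\mathcal A|=|D|^{n_0}|\det\mL_0|^r$. The sum over $D^n$ in (RT2) is $|D|^{b_1}$ times the sum over $\mathcal A_0$. This proves~\eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
 F_{e,\lambda}=F_\lambda\otimes\sM^{s_1}_{m_1}\,\widehat\otimes\cdots\widehat\otimes\,\sM_{m_r}^{s_r}.
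\]
By Theorem~\ref{thm:M} and Proposition~\ref{prop:Fl}, this is a field theory with nuclear Fr\'echet state spaces. Proposition~\ref{prop:PI} computes its partition function, which proves~(1).

Fix a hermitian norm on each $F_\lambda(Y)$. For each index $\alpha$, give $F_{e,\lambda}(Y)$ the Hilbert tensor product of this norm with the seminorms $|\cdot|_\alpha$ on the other factors. Let $\iota_e$ and $\varpi_e$ be the tensor products of the identity of $F_\lambda(Y)$ with the maps $\iota_{m_l}$ and $\varpi_{m_l}$. Since $m_l=4\pi e^2|k_l|$, statement~(2) follows from Theorem~\ref{thm:Mlim}. Statements~(3) and~(4) are Proposition~\ref{prop:Fl}.
\end{proof}

\begin{remark}\label{rem:curv}\leavevmode
\begin{enumerate}
\item The sources that generate the state spaces are insertions of the curvature. Insert $\exp\sum_l(J_l,*F_l)$ in~\eqref{eq:PI}. The nontorsion sectors still vanish. The Gaussian integral over $a_l$ is multiplied by the exponential of
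\[
 \frac1{4\pi}\bigl(\curl J_l,Q_l^{-1}\curl J_l\bigr)=e^2(J_l,J_l)-e^2m_l\bigl(J_l,(m_l+is_l\curl)^{-1}J_l\bigr).
\]
The first term is a contact term. The second is the source term in~\eqref{eq:z} for $j=ie\sqrt{2m_l}\,J_l$.
\item By Theorem~\ref{thm:main}(3), the theory $F_\lambda\otimes\gamma_{-\sigma}$ descends to the topological theory $Z_\lambda$ over $\sF_{w_1,p_1}$. This is Witten's cancellation of the metric dependence, as described in~\cite[\S1.1]{FT}. For tori it now applies to an actual limit of the gauge theories.
\end{enumerate}
\end{remark}

\end{document}
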